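\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gldim}{gl.dim}
\newcommand{\mor}{\longrightarrow}

\title[Preprojective algebras and Cayley--Hamilton]{Generalized Preprojective Algebras and the Cayley--Hamilton theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Thanhoffer de V\"olcsey and Presotto attached a graded algebra $\Pi_R(S)$ to each relative Frobenius pair $S/R$ of commutative rings. Their main theorem says that this algebra is noetherian and finite over its center when the pair has rank 4 and $R$ is noetherian. This note gives a short proof which treats all pairs at once: one formula produces central elements of degree 4, and checking it comes down to the Cayley--Hamilton theorem in rank 2. We also give direct proofs of their results on the modules $\Pi_R(S)_d$ and on the global dimension, valid in every rank $n\geq 4$. Their description of the center is recovered when 2 is invertible, and is shown to fail in characteristic 2.
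\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\subsection{Definitions}
Let $R$ be a commutative ring, not necessarily noetherian, and let $S$ be a commutative $R$-algebra. Tensor products without a subscript are taken over $R$. The next two definitions are due to de Thanhoffer de V\"olcsey and Presotto \cite{dTP}. All our references to that paper concern its arXiv version.

\begin{definition}
The pair $S/R$ is \emph{relative Frobenius} of rank $n$ if $S$ is free of rank $n$ over $R$ and there is an $R$-linear map $\lambda\colon S\to R$ for which the pairing $(s,t)\mapsto\lambda(st)$ is perfect.
\end{definition}

Choose such a $\lambda$, and bases $(u_i)$, $(v_i)$ of $S$ with $\lambda(u_iv_j)=\delta_{ij}$. Let $\Lambda$ be the ring $R\oplus S$, with idempotents $1_R$ and $1_S$, and let $V$ be the $\Lambda$-bimodule ${}_RS_S\oplus{}_SS_R$. We write $f$ for the element $1$ of the first summand and $e$ for that of the second, so that
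\[ V=fS\oplus Se,\qquad f=1_Rf1_S,\qquad e=1_Se1_R. \]

\begin{definition}
The \emph{generalized preprojective algebra} $\Pi=\Pi_R(S)$ is the quotient of the tensor algebra $T=T_\Lambda(V)$ by the relations
\begin{equation}\label{eq:relations}
fe=0,\qquad \sum_i u_i\,ef\,v_i=0.
\end{equation}
It is graded, with $\Lambda$ in degree 0 and $V$ in degree 1.
\end{definition}

For $S=R^{\oplus 4}$ this is the usual preprojective algebra of type $\widetilde{D}_4$.

\begin{remark}
The argument in \cite{dTP} starts from a classification of the commutative Frobenius algebras of dimension 4, which are then linked by deformations. The algebra $k[s,t]/(s^2,t^2)$ is handled by an appendix of computations, and $k^{\oplus4}$ by the theory of classical preprojective algebras. A chain of reductions leads from fields to general base rings. Finiteness over the center is obtained only after the ranks of $\Pi$ and of its center have been determined.

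The closest later work is that of Belmans, Presotto and Van den Bergh \cite[\S3]{BPV}. Assuming that 2 is invertible, and relying on the ranks found in \cite{dTP}, they identify the corner $1_R\Pi1_R$ with a Clifford algebra. In the split case G\'elinas \cite[\S5]{Gel} relates this corner to an intersection of two conics. The idea that the generators of the corner have central squares is therefore not new. What we add is an explicit lift of these squares to the center of all of $\Pi$, with a proof that needs no knowledge of ranks and no assumption on $R$.
\end{remark}

\subsection{Statement of the Results}
Let $\tr(a)\in R$ denote the trace of multiplication by $a\in S$, and put
\begin{equation}\label{eq:z}
z(a)=(fae+aef+efa)^2-\tr(a)\,efaef\ \in\Pi_4 .
\end{equation}
For $S=k[s,t]/(s^2,t^2)$, the elements $z(s)$ and $z(t)$ are those found in \cite[\S A.2]{dTP}. The main result is proved in \S\ref{sec:main}:

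\begin{theorem*}[see \ref{thm:main}]
Let $S/R$ have rank $4$. The elements $z(a)$ generate a central $R$-subalgebra $C$ of finite type, and $\Pi=C\cdot\Pi_{\leq6}$. In particular $\Pi$ is finite over its center, and it is noetherian if $R$ is.
\end{theorem*}

This contains \cite[Theorem 5.1]{dTP}. It also contains the sharper \cite[Theorem 5.2]{dTP}, which amounts to the equality $\Pi=R[Z(\Pi)_4]\cdot\Pi_{\leq6}$.

The proof of the main theorem is complete at the end of \S\ref{sec:main}. The later sections recover the other results of \cite{dTP}. In \S\ref{sec:rank} we treat the graded pieces:

\begin{theorem*}[see \ref{thm:rank}]
If $S/R$ has rank $n\geq4$, each $\Pi_d$ is a finitely generated projective $R$-module. For $n=4$ its rank is $5(d+1)$ for even $d$ and $4(d+1)$ for odd $d$.
\end{theorem*}

The center is the subject of \S\ref{sec:center}. The hypothesis on 2 below is absent from \cite{dTP}, but Remark \ref{rem:char2} shows that it cannot be dropped.

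\begin{theorem*}[see \ref{thm:center}]
If $S/R$ has rank $4$ and $2$ is invertible in $R$, then $Z(\Pi)$ commutes with base change, and $Z(\Pi)_d$ is a direct summand of $\Pi_d$ whose rank is the coefficient of $\xi^d$ in $(1+\xi^6)/(1-\xi^4)^2$.
\end{theorem*}

Finally, \S\ref{sec:gldim} gives:

\begin{theorem*}[see \ref{thm:gldim}]
If $S/R$ has rank $n\geq4$, then
\[ \gldim\Pi\leq\max(\gldim R,\gldim S)+2. \]
\end{theorem*}

All proofs use only textbook algebra. The papers in the bibliography are cited for attribution, and none of their results is assumed.

\section{Preliminaries}
We need the usual properties of the element $\Delta=\sum_iu_i\otimes v_i\in S\otimes S$.

\begin{lemma}\label{lem:casimir}
The tensor $\Delta$ is symmetric and does not depend on the dual bases. For all $s\in S$,
\[ \sum_iu_i\lambda(v_is)=s\qquad\text{and}\qquad(s\otimes1)\Delta=(1\otimes s)\Delta. \]
\end{lemma}
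\begin{proof}
The first formula is the expansion of $s$ in the basis $(u_i)$. Identify $S\otimes S$ with the module of bilinear forms on $S$ by sending $u\otimes v$ to $(t,t')\mapsto\lambda(ut)\lambda(vt')$. By the first formula, $\Delta$ becomes $\lambda(tt')$, while $(s\otimes1)\Delta$ and $(1\otimes s)\Delta$ both become $\lambda(stt')$.
\end{proof}

Any other choice of $\lambda$ has the form $s\mapsto\lambda(cs)$ for a unit $c$, and replaces $v_i$ by $c^{-1}v_i$. So the ideal generated by \eqref{eq:relations} is independent of all choices. The presentation also shows that $\Pi$ commutes with base change, and that it has an anti-automorphism which fixes $\Lambda$ and exchanges $e$ and $f$.

From now on we write
\[ h=ef,\qquad x(a)=fae\quad(a\in S),\qquad A=1_R\Pi1_R. \]
The relation $fe=0$ gives $x(1)=0$ and $he=fh=h^2=0$. The letters $e$ and $f$ alternate in any nonzero word. Hence the $R$-algebra $A$ is generated by the elements $x(a)$, which have degree 2, and
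\begin{equation}\label{eq:words}
\Pi=A\oplus AfS\oplus SeA\oplus SeAfS\oplus S.
\end{equation}

\section{$\Pi_R(S)$ is finite over its center and noetherian}\label{sec:main}
In this section $S/R$ is relative Frobenius of rank 4.

\begin{theorem}\label{thm:main}
The $R$-subalgebra $C\subset\Pi$ generated by the elements \eqref{eq:z} is central and of finite type, and $\Pi=C\cdot\Pi_{\leq6}$. In particular $\Pi$ is a finitely generated module over its center. If $R$ is noetherian, then $\Pi$ is left and right noetherian.
\end{theorem}

The key step takes place in the commutative ring $S^{\otimes3}$. For $s\in S$ we write $s_1=s\otimes1\otimes1$, $s_2=1\otimes s\otimes1$ and $s_3=1\otimes1\otimes s$. Let $J$ be the ideal generated by $\Delta\otimes1$ and $1\otimes\Delta$.

\begin{lemma}\label{lem:CH}
For all $a,c\in S$,
\[ (c_1-c_3)\,a_2\,\bigl(a_1+a_2+a_3-\tr(a)\bigr)\ \in\ J+S\otimes1\otimes S. \]
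\end{lemma}
\begin{proof}
Put $D=(S\otimes S)/(\Delta)$ and $E=D\otimes S=S^{\otimes3}/(\Delta\otimes1)$, so that $E$ is a free $D$-module of rank 4. Let $\delta\in E$ be the class of $1\otimes\Delta$, and let $\mu\colon E\to D$ be the $D$-algebra map given by $s_3\mapsto s_1$. By Lemma \ref{lem:casimir},
\[ s_3\delta=s_2\delta,\qquad(\mathrm{id}_D\otimes\lambda)(\delta)=1,\qquad\mu(\delta)=\sum_iv_i\otimes u_i=0\ \text{ in }D. \]
Thus $D\delta\subset\ker\mu\subset E$ is a chain of ideals, and both inclusions split over $D$. The modules $D\delta$ and $E/\ker\mu$ are free of rank 1, and $a_3$ acts on them as $a_2$ and $a_1$ respectively. Hence $Q=\ker\mu/D\delta$ is projective of rank 2 over $D$.

Write $\xi^4-\tau\xi^3+\kappa\xi^2-\cdots$ for the characteristic polynomial of $a$ on $S$, so that $\tau=\tr(a)$. It is also that of $a_3$ on $E$. It therefore factors over $D$ as $(\xi-a_1)(\xi-a_2)q(\xi)$, where $q$ is the characteristic polynomial of $a_3$ on $Q$. Comparing coefficients gives
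\[ q(\xi)=\xi^2+(a_1+a_2-\tau)\xi+a_1^2+a_1a_2+a_2^2-\tau(a_1+a_2)+\kappa, \]
and so
\[ q(a_3)=a_2(a_1+a_2+a_3-\tau)+\bigl[a_1^2+a_1a_3+a_3^2-\tau(a_1+a_3)+\kappa\bigr]. \]
By the Cayley--Hamilton theorem $q(a_3)$ annihilates $Q$. As $c_1-c_3\in\ker\mu$, the product $(c_1-c_3)q(a_3)$ vanishes in $E/D\delta=S^{\otimes3}/J$. The lemma follows, because $c_1-c_3$ and the bracketed term both come from the subring $S\otimes1\otimes S$.
\end{proof}

\begin{lemma}\label{lem:central}
For every $a\in S$ the element $z(a)$ is central, and $1_Rz(a)=x(a)^2$.
\end{lemma}
\begin{proof}
Expanding \eqref{eq:z} and using $h^2=0$, we get $z(a)=x(a)^2+w$ with
\[ w=ahah+ha^2h+haha-\tr(a)\,hah\ \in1_S\Pi1_S. \]
So $1_Rz(a)=x(a)^2=z(a)1_R$. Since $he=fh=0$,
\[ z(a)e=hahae=ex(a)^2=ez(a),\qquad fz(a)=fahah=x(a)^2f=z(a)f. \]
It remains to show that $w$ commutes with each $c\in S$. Consider the $R$-linear map
\[ \theta\colon S^{\otimes3}\mor\Pi,\qquad r\otimes s\otimes t\mapsto rhsht. \]
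It kills $S\otimes1\otimes S$ because $h^2=0$. It kills $J$ because $\sum_iu_ihv_i=0$ and $S$ is commutative. Now $cw-wc$ is the image under $\theta$ of the element in Lemma \ref{lem:CH}, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The algebra $C$ is central by Lemma \ref{lem:central}. Since $a\mapsto z(a)$ is a quadratic map, $C$ is generated by the finitely many elements $z(u_i)$ and $z(u_i+u_j)$.

Let $\overline\Pi$ be the quotient of $\Pi$ by the ideal generated by all $z(a)$. We claim that $\overline\Pi_7=0$. To check this we may assume that $R$ is local, and then choose the basis $u_0,\dots,u_3$ with $u_0=1$. Put $x_i=x(u_i)$, so that $x_0=0$. In $\overline\Pi$ we have $x(a)^2=0$ for all $a$, so $x_1,x_2,x_3$ anticommute and have square zero. With $m=x_1x_2x_3$, the decomposition \eqref{eq:words} gives
\[ \overline\Pi_7=mfS+Sem. \]
Multiplying the second relation in \eqref{eq:relations} on the left by $f$ yields
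\[ x_1fv_1+x_2fv_2+x_3fv_3=0. \]
Multiplying this on the left by two of the $x_i$ shows that the ideal $\{s\in S\mid mfs=0\}$ contains $v_1,v_2,v_3$. It then contains $u_1v_1$, whose coefficient on $v_0$ is $\lambda(u_0u_1v_1)=1$, and so it equals $S$. Thus $mfS=0$. The anti-automorphism of $\Pi$ fixes every $x(a)$ and $z(a)$, so $Sem=0$ as well. This proves the claim.

Consequently $\overline\Pi_d=0$, that is $\Pi_d=\sum_az(a)\Pi_{d-4}$, for all $d\geq7$. By induction $\Pi=C\cdot\Pi_{\leq6}$, and $\Pi_{\leq6}$ is a finitely generated $R$-module. If $R$ is noetherian, then so is $C$ by Hilbert's basis theorem. Every one-sided ideal of $\Pi$ is then finitely generated as a $C$-module.
\end{proof}

\section{Determining $\rk(\Pi_R(S)_d)$}\label{sec:rank}
Here $S/R$ may have any rank $n\geq4$. Put $X_d=\Pi_d1_R$ and $Y_d=\Pi_d1_S$, with $\Pi_{-1}=0$. The ideal $I\subset T$ of relations is generated by
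\[ \rho=f\otimes e+\sum_iu_ie\otimes fv_i\ \in V\otimes_\Lambda V, \]
which commutes with $\Lambda$ by Lemma \ref{lem:casimir}. Hence $I_{d+1}=I_dV+T_{d-1}\rho$, and for $d\geq0$ we have an exact sequence of right $\Lambda$-modules
\begin{equation}\label{eq:euler}
\Pi_{d-1}\xrightarrow{\ \cdot\rho\ }\Pi_d\otimes_\Lambda V\mor\Pi_{d+1}\mor0.
\end{equation}
Right multiplication by $1_R$ and $1_S$ splits it into
\begin{align}
&X_{d-1}\xrightarrow{\ \alpha\ }Y_d\xrightarrow{\ \cdot e\ }X_{d+1}\mor0,&&\alpha(y)=yf,\label{eq:X}\\
&Y_{d-1}\xrightarrow{\ \beta\ }X_d\otimes S\mor Y_{d+1}\mor0,&&\beta(w)=\sum_iwu_ie\otimes v_i,\label{eq:Y}
\end{align}
where the second map in \eqref{eq:Y} is $y\otimes s\mapsto yfs$.

\begin{theorem}\label{thm:rank}
The maps $\alpha$ and $\beta$ are injective. The modules $X_d$ and $Y_d$ are finitely generated projective over $R$ and $S$ respectively. If $n=4$, their ranks over $R$ are
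\[ (\rk X_d,\rk Y_d)=\begin{cases}\bigl(d+1,\,4(d+1)\bigr)&\text{for even }d,\\ \bigl(2(d+1),\,2(d+1)\bigr)&\text{for odd }d.\end{cases} \]
\end{theorem}

We begin with fields. The strategy of first finding non-zero-divisors by induction on the degree is used by Chan and Nyman \cite[\S3.3]{CN} for noncommutative symmetric algebras. As $S$ may have zero divisors, we have to select a suitable element.

\begin{lemma}\label{lem:field}
If $R=k$ is an algebraically closed field, then $\alpha$ and $\beta$ are injective.
\end{lemma}
\begin{proof}
The hyperplane $\ker\lambda$ contains no nonzero ideal, so it differs from each of the finitely many maximal ideals of $S$. As $k$ is infinite, it contains a unit $c$. Replacing $\lambda$ by $s\mapsto\lambda(cs)$ only multiplies $\beta$ by $c^{-1}$, so we may assume $\lambda(1)=0$. A complement of $k1$ in $\ker\lambda$ has dimension $n-2\geq2$, and the quadratic form $\lambda(s^2)$ has a nontrivial zero on it. This gives $a\in S\setminus k1$ with
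\[ \lambda(1)=\lambda(a)=\lambda(a^2)=0. \]
We prove the following two statements by induction on $d\geq-1$:
\begin{enumerate}
\item[(i)] if $y\in X_d$ and $yfae=0$, then $y=0$;
\item[(ii)] if $w\in Y_d$ and $we=wae=0$, then $w=0$.
\end{enumerate}
They imply the injectivity of $\alpha$ and $\beta$ respectively, and are trivial for $d=-1$.

For (ii), the sequence \eqref{eq:X} gives $w=yf$ with $y\in X_{d-1}$. Then $yfae=0$, so $y=0$ by induction.

For (i), the sequence \eqref{eq:X} gives $yfa=y'f$ with $y'\in X_d$. By \eqref{eq:Y} there is $w\in Y_{d-1}$ with $\beta(w)=y\otimes a-y'\otimes1$. Applying $t\mapsto\lambda(ts)$ to the second factor, we find
\[ wse=\lambda(as)y-\lambda(s)y'\qquad(s\in S). \]
Thus $we=wae=0$, and $w=0$ by induction. Since $1$ and $a$ are linearly independent, $y=0$.
\end{proof}

To pass to arbitrary rings we use a standard fact:
\begin{enumerate}
\item[$(*)$] A map of finitely generated projective $R$-modules which is injective over every residue field is split injective.
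\end{enumerate}
Indeed, its dual is surjective by Nakayama's lemma, and therefore splits.

\begin{proof}[Proof of Theorem \ref{thm:rank}]
We have $X_0=R$ and $Y_0=S$. Suppose that the modules are finitely generated projective up to degree $d$. The maps in \eqref{eq:X} and \eqref{eq:Y} commute with base change. By $(*)$ and Lemma \ref{lem:field}, applied to the algebraic closures of the residue fields, $\alpha$ and $\beta$ are split injective over $R$.

Composition with $\lambda$ is a natural isomorphism $\Hom_S(-,S)\cong\Hom_R(-,R)$. So the $S$-dual of $\beta$ is surjective, and $\beta$ splits over $S$ too. Hence $X_{d+1}$ and $Y_{d+1}$ are finitely generated projective over $R$ and $S$, and
\[ \rk X_{d+1}=\rk Y_d-\rk X_{d-1},\qquad\rk Y_{d+1}=n\rk X_d-\rk Y_{d-1}. \]
For $n=4$ the stated values satisfy this recursion and are correct for $d=-1,0$.
\end{proof}

For general $n$ the recursion agrees with the Hilbert series conjectured by Kaplan \cite{Kap} in the wider setting of decorated quivers.

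\section{The center of $\Pi_R(S)$ and base change}\label{sec:center}
We return to pairs of rank 4.

\begin{theorem}\label{thm:center}
Assume that $2$ is invertible in $R$. Then $Z(\Pi)$ commutes with arbitrary base change, and $Z(\Pi)_d$ is a direct summand of $\Pi_d$ of rank
\[ \begin{cases}d/4+1&\text{if }d\equiv0\pmod4,\\ (d-2)/4&\text{if }d\equiv2\pmod4,\\ 0&\text{if $d$ is odd.}\end{cases} \]
\end{theorem}

The two lemmas below do not need the assumption on 2.

\begin{lemma}\label{lem:corner}
The map $z\mapsto1_Rz1_R$ is an isomorphism $Z(\Pi)\to Z(A)$.
\end{lemma}
\begin{proof}
Since $\beta$ is injective, an element $w\in\Pi1_S$ with $wSe=0$ is zero. Hence $\Pi$ acts faithfully on its left ideal $\Pi1_R=A\oplus SeA$. A central element $z$ acts there as right multiplication by $1_Rz1_R$, which proves injectivity.

Now let $z\in Z(A)$ and put $r=\sum_iu_iezfv_i$. As $z$ commutes with $fv_ise$, we have $rse=\bigl(\sum_iu_iefv_i\bigr)sez=0$ for all $s\in S$, so $r=0$. By \eqref{eq:Y}, $\sum_iu_iez\otimes v_i=\beta(w)$ for some $w\in\Pi1_S$. This means that $wse=sez$ for all $s$. Thus $z+w$ acts on $\Pi1_R$ as right multiplication by $z$. By faithfulness it is central, and it maps to $z$.
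\end{proof}

The next lemma is the Clifford algebra description of \cite[\S3]{BPV}.

\begin{lemma}\label{lem:clifford}
Let $R$ be local, take $u_0=1$ and put $x_i=x(u_i)$. The $R$-span $W$ of the elements $x(a)^2$ is free of rank $2$. Over the polynomial ring $P=\Sym(W)$, the algebra $A$ is free with basis
\[ 1,\quad x_1,\ x_2,\ x_3,\quad x_1x_2,\ x_1x_3,\ x_2x_3,\quad x_1x_2x_3. \]
\end{lemma}
\begin{proof}
Put $F=S/R1$. By \eqref{eq:relations}, the map $a\otimes b\mapsto x(a)x(b)$ identifies $A_4$ with the quotient of $F\otimes F$ by the images of the tensors $(s\otimes1)\Delta$. These tensors are symmetric, so $A_4/W\cong\bigwedge^2F$ is free of rank 3. For even $d$ the module $A_d=X_d$ is free of rank $d+1$. Hence $W$ is free of rank 2.

By Lemma \ref{lem:central}, $W$ is central in $A$. It contains all $x_i^2$ and $x_ix_j+x_jx_i$, so the eight monomials generate $A$ over $P$. The free $P$-module on these monomials has Hilbert series
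\[ \frac{(1+\xi^2)^3}{(1-\xi^4)^2}=\sum_{d\text{ even}}(d+1)\xi^d. \]
In each degree we thus have a surjection between free $R$-modules of the same finite rank, which is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:center}]
By Lemma \ref{lem:corner} it suffices to prove the same assertions for $Z(A)\subset A$. Note that $Z(A)$ is the kernel of
\[ \phi\colon A\mor\Hom_R(S,A),\qquad y\mapsto\bigl(a\mapsto[x(a),y]\bigr). \]

First let $R$ be local. In the notation of Lemma \ref{lem:clifford}, put $b_{ij}=x_ix_j+x_jx_i\in W$ for $1\leq i,j\leq3$, and
\[ \omega=x_1x_2x_3-x_3x_2x_1=2x_1x_2x_3-b_{12}x_3+b_{13}x_2-b_{23}x_1. \]
We have $[x_1,\omega]=x_1^2b_{23}-x_1b_{23}x_1=0$. Since $W$ is central, permuting the indices changes $\omega$ at most by a sign. So $\omega$ is central. Moreover $A=P\oplus P\omega\oplus B$, where $B$ is the $P$-span of the $x_i$ and the $x_ix_j$ with $i<j$.

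We claim that $\phi$ is split injective on each $B_d$. By $(*)$ we may assume that $R$ is a field. Let $y\in B_d$ be central. There are two cases, according to $d$ modulo 4.
\begin{itemize}
\item Suppose $y=\sum_ip_ix_i$ with $p_i\in P$. For $i<j$ the coefficients of $x_ix_j$ in $[x_i,y]$ and $[x_j,y]$ are $2p_j$ and $-2p_i$. So $y=0$.
\item Suppose $y=\sum_{i<j}p_{ij}x_ix_j$, where $p$ is an alternating matrix over $P$. Then $[x_l,y]=\sum_{i,j}b_{li}p_{ij}x_j$, so $bp=0$. If $p\neq0$, it has rank 2 over the fraction field of $P$. Then $b$ has rank at most 1, and $b_{ii}b_{jj}=b_{ij}^2$ for all $i,j$. By unique factorization the linear forms $b_{ij}$ all lie on one line. This is impossible, as they span $W$. So $y=0$.
\end{itemize}
It follows that, for local $R$, the cokernel of $\phi$ is free in each degree and $Z(A)=P\oplus P\omega$ has the stated ranks.

For general $R$, the cokernel of $\phi$ in each degree is therefore finitely presented and free at every prime, hence projective. So $\ker\phi$ is a direct summand and commutes with all base changes.
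\end{proof}

\begin{remark}\label{rem:char2}
Let $R$ be a field of characteristic 2 and $S=R[s,t]/(s^2,t^2)$. Taking for $\lambda$ the coefficient of $st$, the second relation reads $sth+sht+ths+hst=0$. Consider the nonzero element $y=x(s)+sh+hs$ of degree 2, which is observed to be normalizing in \cite[\S A.2]{dTP}. It commutes with $1_R$, $e$, $f$ and $s$, and
\[ [t,y]=sth+ths-sht-hst=0. \]
So $Z(\Pi)_2\neq0$, contrary to \cite[Theorem 4.3]{dTP}. For the same pair over $\mathbb{Z}$ we have $Z(\Pi)_2=0$, since $\Pi$ is torsion free and Theorem \ref{thm:center} applies over $\mathbb{Q}$. Hence the base change statement \cite[Theorem 4.2]{dTP} fails for $\mathbb{Z}\to\mathbb{F}_2$. That statement enters the original proof of the main theorem. The proof in \S\ref{sec:main} does not use it.
\end{remark}

\section{Bounding the global dimension of $\Pi_R(S)$}\label{sec:gldim}
We end with the homological bound. It holds for all modules, graded or not.

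\begin{theorem}\label{thm:gldim}
If $S/R$ has rank $n\geq4$, the left and right global dimensions of $\Pi$ are at most $\max(\gldim R,\gldim S)+2$.
\end{theorem}

The complex used below is the familiar one for preprojective algebras of quivers; compare \cite[\S2]{CBK}.

\begin{proof}
By \eqref{eq:euler} and Theorem \ref{thm:rank},
\[ K\colon\qquad0\mor\Pi\xrightarrow{\ \cdot\rho\ }\Pi\otimes_\Lambda V\mor\Pi\mor\Lambda\mor0 \]
is an exact sequence of projective right $\Lambda$-modules, so it is split. Let $L$ be a left $\Pi$-module and write $\rho=\sum\rho'\otimes\rho''$. Consider the complex of left $\Pi$-modules
\begin{equation}\label{eq:resolution}
0\mor\Pi\otimes_\Lambda L\xrightarrow{\ \partial_2\ }\Pi\otimes_\Lambda V\otimes_\Lambda L\xrightarrow{\ \partial_1\ }\Pi\otimes_\Lambda L\mor L\mor0,
\end{equation}
in which the last map is the action and
\begin{align*}
\partial_2(y\otimes l)&=\sum(y\rho'\otimes\rho''\otimes l+y\otimes\rho'\otimes\rho''l),\\
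\partial_1(y\otimes v\otimes l)&=yv\otimes l-y\otimes vl.
\end{align*}
Assign to the four terms, from left to right, the weights $\deg y+2$, $\deg y+1$, $\deg y$ and $0$. The differentials do not raise the weight, and their weight-preserving parts form the exact complex $K\otimes_\Lambda L$. By induction on the highest weight occurring in a cycle, \eqref{eq:resolution} is exact.

The functor $\Pi\otimes_\Lambda-$ is exact and preserves projectives. So each of the first three terms of \eqref{eq:resolution} has projective dimension at most $\gldim\Lambda=\max(\gldim R,\gldim S)$. Hence $L$ has projective dimension at most $\gldim\Lambda+2$. The anti-automorphism of $\Pi$ gives the same bound for right modules.
\end{proof}

\end{document}
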